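\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defin}{Definition}[section]
\newtheorem{theo}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{rem}[defin]{Remark}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\Large Finiteness of the set of admissible ratios\\
for partitions of two spherical measures by 3-fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three great semicircles with common endpoints form a $3$-fan on the
sphere $S^2$. Let ${\cal A}_{2,3}$ be the set of all $\alpha=(a,b,c)$
such that any two probability measures on $S^2$ can be simultaneously
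divided by a $3$-fan into parts of sizes $a,b,c$. The description of this
set is the $3$-fan case of a problem of B\'ar\'any and Matou\v sek.
We prove that ${\cal A}_{2,3}$ is finite: its elements are rational,
with denominators bounded by an absolute constant. This disproves the
assertions in the literature that all triples $(a,a,1-2a)$ and
$(a,\frac12,\frac12-a)$ are admissible, and it shows that the equivariant
maps associated with the problem exist for all but finitely many rational
$\alpha$. For $\alpha=(a,a,1-2a)$ with small $a$ we also give
counterexamples in the Euclidean plane. The measures are built from many
small clusters, for which the test map is governed by one periodic
function away from finitely many centers. Those centers are then dealt
with by adding concentric rings of very different sizes.
\end{abstract}

\section{Introduction}

By a {\em ray} from a point $x\in S^2$ we mean a great semicircle joining
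$x$ to $-x$. A {\em $k$-fan} $(x;l_1,\ldots,l_k)$ is given by $k$ rays
from $x$, listed in cyclic order. They divide the sphere into sectors
$\sigma_1,\ldots,\sigma_k$, where $\sigma_i$ lies between $l_i$ and
$l_{i+1}$. Let $\alpha=(\alpha_1,\ldots,\alpha_k)$ have positive entries
with sum $1$. The fan is an {\em $\alpha$-partition} of a probability
measure $\mu$ if $\mu(\sigma_i)=\alpha_i$ for every $i$. As in \cite{Ziv},
a measure is {\em proper} if it vanishes on circular arcs and is positive
on nonempty open sets.

\begin{defin}
The vector $\alpha$ belongs to ${\cal A}_{m,k}$ if every $m$ proper
probability measures on $S^2$ have a common $\alpha$-partition by a
$k$-fan.
\end{defin}

\noindent
{\bf Problem} (\cite{BM1}, \cite{Ziv}): Determine the sets
${\cal A}_{m,k}$.

\medskip
This paper is about two measures and $3$-fans. Relabelling and reflecting
a fan shows that ${\cal A}_{2,3}$ is invariant under permutations of the
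coordinates. B\'ar\'any and Matou\v sek \cite{BM1} proved that it contains
\begin{equation}\label{eqn:known}
\textstyle(\frac13,\frac13,\frac13),\quad(\frac12,\frac14,\frac14),\quad
(\frac25,\frac25,\frac15),\quad(\frac35,\frac15,\frac15);
\end{equation}
see also \cite{BM2} and the survey \cite{RS}. Their method is to show that
a certain equivariant map does not exist. \v Zivaljevi\'c
\cite[Section~7]{Ziv} examined the first obstruction to this map for
triples with odd denominator and distinct entries. He found it to be zero
and pointed to the secondary obstruction as the next step. Later two
infinite families were asserted to lie in ${\cal A}_{2,3}$: the triples
$(a,\frac12,\frac12-a)$ in \cite[Theorem~2]{Bl}, and the triples
$(a,1-2a,a)$ in \cite[Theorem~3.2]{BD}. The analogous equivariant problem
for $4$-fans is studied in \cite{BVZ}. As far as we know, no triple has
been shown to lie outside ${\cal A}_{2,3}$. Obstruction theory alone
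cannot give such a triple, since an equivariant map need not come from
measures.

\medskip
Our main result, Theorem~\ref{thm:main}, is that
\[ {\cal A}_{2,3}\ \mbox{ \em is a finite set of rational vectors.} \]
In particular the two assertions just quoted are false.
Remark~\ref{rem:check} contains a short independent check concerning the
second one. Theorem~\ref{thm:plane} gives counterexamples in the plane,
the original setting of \cite{BM1}, for $(a,a,1-2a)$ with $a$ small.
We do not determine the finite set ${\cal A}_{2,3}$ exactly, and we do not
prove finiteness in the plane.

The idea is to concentrate the first measure in $n$ tiny clusters of equal
mass. From a typical center they are seen one after another. If they all
look alike, their order is irrelevant and the test map is described by a
single periodic function. We choose this function so that the test map
avoids a whole half-line. The description fails along the great circles
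through two clusters, but the damage can be confined to one ray of the
fan (Section~\ref{sec:clusters}). Finitely many exceptional centers
remain. As the center approaches one of them, concentric rings deform the
test map, without creating zeros, into one so large that the clusters no
longer matter (Sections~\ref{sec:tools} and~\ref{sec:safe}).

Counterexamples to other mass partition conjectures were recently obtained
from Gaussian and nearly Gaussian measures by Sober\'on \cite{So},
Mart\'{\i}nez-Sandoval \cite{MS} and Frick \cite{Fr}. We share with
\cite{So} the use of a small signed perturbation, but the construction is
otherwise different.

\section{Signed measures and the test map}

From now on $\alpha=(a,b,c)$, a fan is a $3$-fan, and the letters $m,k$
are free for other uses. We write $\T=\R/\Z$, and $\|u\|$ is the distance
from $u$ to $0$ in $\T$.

A fan has two centers $\pm x$. In order to use either of them we allow
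both cyclic orders, and put $o=1$ if $l_1,l_2,l_3$ run counterclockwise
around $x$ and $o=-1$ otherwise. The {\em test vector} of a fan with
respect to a signed measure $\nu$ is
\[ h_\nu=(\nu(\sigma_1),\nu(\sigma_2))\in\R^2 . \]

\begin{lem}\label{lem:reduction}
Let $\mu$ be a probability measure and $\nu$ a finite signed measure of
total mass $0$, both vanishing on great circles. Suppose that $h_\nu\ne0$
for every $\alpha$-partition of $\mu$. Then there are two probability
measures with smooth positive densities and no common $\alpha$-partition.
If $\mu$ and $\nu$ are supported in an open hemisphere, there are also two
smooth probability measures supported in this hemisphere with no common
$\alpha$-partition.
\end{lem}

\begin{pf}
The space of fans, with empty sectors allowed, is compact, and the masses
of the sectors are continuous on it. So the hypothesis survives changes of
$\mu$ and $\nu$ which are uniformly small on sectors. Make both measures
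smooth by averaging over small rotations. Then mix into $\mu$ a little of
a smooth measure which is positive everywhere, or, for the second
statement, positive on the support of $\nu$. For small $t>0$ the measures
$\mu$ and $\mu+t\nu$ are as required.
\end{pf}

Let $H_l$ be the open hemisphere to the right of a ray $l$. Suppose that
$\omega$ has total mass $0$ and is supported in a closed convex subset $D$
of an open hemisphere, and let $x\notin D\cup-D$. The sector $\sigma$
running counterclockwise around $x$ from $l$ (included) to $l'$ (excluded)
satisfies
\begin{equation}\label{eqn:outside}
\omega(\sigma)=g(l')-g(l),\qquad
g(l)=\begin{cases}\omega(H_l)&\mbox{if $l$ meets $D$,}\\
0&\mbox{otherwise.}\end{cases}
\end{equation}
Indeed, while $l$ sweeps across $D$, the part already swept is
$D\cap H_l$. If the total mass of $\omega$ is an integer,
(\ref{eqn:outside}) holds modulo $1$.

\begin{rem}\label{rem:check}{\rm
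For $\alpha\in\frac1n\Z^3$, two measures without a common
$\alpha$-partition give a $D_{2n}$-equivariant map
\begin{equation}\label{eqn:map}
V_2(\R^3)\longrightarrow W_n\setminus\cup{\cal A}(\alpha),
\end{equation}
see \cite{BM1} or \cite[Section~2]{Ziv}. Here $W_n\subset\R^n$ is the
hyperplane of vectors with sum $0$. The union $\cup{\cal A}(\alpha)$
consists of the vectors which split cyclically, in either direction, into
three blocks of lengths $na,nb,nc$ with zero sums.

Let $a=b=p/n$ in lowest terms, with $n\ge11$. Then such a map is easy to
find. Use as coordinates on $W_n$ the sums $y_i$ of $p$ consecutive
entries; we must avoid $y_i=y_{i+p}=0$. The independence complex of the
$n$-cycle with edges $\{i,i+p\}$ is $2$-connected for $n\geq 11$
\cite{Ko}. It therefore receives an equivariant map from the free
$3$-dimensional space $V_2(\R^3)$. If $\varphi_i$ are the barycentric
coordinates of this map, then $y_i=\varphi_i-\frac1n$ works. Thus for these
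triples there is no obstruction to (\ref{eqn:map}).}
\end{rem}

\section{Prescribing the masses of half-planes and sectors}
\label{sec:tools}

A {\em chart} is the central projection of an open hemisphere onto the
tangent plane at its center. In a chart, hemispheres become half-planes,
and a ray starting in the chart has a direction $\theta\in\T$. A function
$A$ on $\T$ is called {\em even} if $A(\theta+\frac12)=A(\theta)$. For a
fan whose rays have directions $\theta_1,\theta_2,\theta_3$ put
\[ \Delta A=o\,\bigl(A(\theta_2)-A(\theta_1),\,
A(\theta_3)-A(\theta_2)\bigr). \]

We need one classical fact, a case of the Funk--Hecke theorem \cite{Gr}.
The hemispherical transform sends $f$ to $\int_Hf$, regarded as a function
of the center of the hemisphere $H$. On spherical harmonics of odd degree
$d$ it is multiplication by $2\pi\int_0^1P_d(t)\,dt\neq0$, where $P_d$ is
the Legendre polynomial. So every odd polynomial on $S^2$ is the transform
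of an odd polynomial. The following consequence is a linear analogue of
Falconer's ``digital sundial'' \cite{Fa}.

\begin{lem}\label{lem:sundial}
Let $\Phi$ be a continuous function of a half-plane $H$ which changes sign
when $H$ is replaced by the opposite half-plane, and which vanishes when
$\partial H$ misses a fixed disc. Then $\Phi$ is a uniform limit of
functions $H\mapsto\xi(H)$, where $\xi$ is a signed measure with bounded
density, compact support and total mass $0$.
\end{lem}

\begin{pf}
View the plane as the chart of a hemisphere $H_0$. Then $\Phi$ extends to
a continuous odd function of hemispheres with $\Phi(H_0)=0$. Choose an odd
polynomial $f$ whose transform is uniformly close to $\Phi$. The measure
with density $2f$ on $H_0$ gives $H$ the mass $\int_Hf+\int_{H_0}f$, and
$\int_{H_0}f$ is small. Remove a thin neighborhood of $\partial H_0$ and
correct the total mass.
\end{pf}

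The second tool rests on the familiar device of spreading a change over
many scales, so that the errors do not accumulate.

\begin{lem}\label{lem:rings}
Let $A_\tau$, $0\le\tau\le1$, be a path of even functions in $C(\T)$ with
$A_0=0$. Let $D$ be a closed disc in a chart and let $\varepsilon>0$.
There are a smaller concentric disc $C$ and a signed measure $\omega$ on
$D$, with bounded density and total mass $0$, such that for every fan:
\begin{itemize}
\item if neither center lies in $D$, then $|h_\omega|<\varepsilon$;
\item if $x\in D$, then $|h_\omega-\Delta A_\tau|<\varepsilon$ for some
$\tau$, and one can take $\tau=1$ if $x\in C$.
\end{itemize}
\end{lem}

\begin{pf}
Let $D$ have center $0$ and radius $R$, and let $\delta>0$ be small.
Choose $0=\tau_0<\ldots<\tau_N=1$ and smooth even functions $E_s$ with
$|E_s|\le\delta$ and $|E_1+\ldots+E_s-A_{\tau_s}|\le\delta$. Put
$R_s=\kappa^{s-1}R$. In polar coordinates, let $\omega_s$ be the product
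of $dE_s(\theta)$ and the uniform probability measure on $[R_s/2,R_s]$.
Let $\omega=\sum\omega_s$.

A sector or half-plane meets a circle in at most two arcs, so its
$\omega_s$-mass is at most $4\delta$ in absolute value. Take $\kappa$ so
small that, for $|x|\le\kappa R_s$, the sector at $x$ from direction
$\theta$ to direction $\theta'$ has $\omega_s$-mass within $\delta/N$ of
$E_s(\theta')-E_s(\theta)$. Since $E_s$ is even, this gives
$|\omega_s(H)|\le\delta/N$ if $\dist(0,\partial H)\le R_{s+1}$. Also
$\omega_s(H)=0$ if $\dist(0,\partial H)>R_s$. Hence
$\sum_s|\omega_s(H)|\le5\delta$ for every $H$.

By (\ref{eqn:outside}), those $\omega_s$ for which neither center lies in
the disc of radius $R_s$ together contribute at most $10\delta$ to a
sector. If $x\in D$, at most one $s$ has $R_{s+1}<|x|\le R_s$, and it
contributes at most $4\delta$. The remaining indices form an initial
segment $1,\ldots,t$, and they contribute the increment of $A_{\tau_t}$ up
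to $3\delta$. Let $C$ have radius $R_{N+1}$.
\end{pf}

\section{Clusters with a periodic profile}\label{sec:clusters}

\begin{defin}
A {\em profile} with frequency $m\in\mathbb N$ and bound $G\ge1$ is a
Lipschitz function $\gamma:\T\to[-G,G]$ with $\gamma(0)=0$ which is
affine, with one common slope, on each of the arcs where $\|mu\|\le0.03$.
Put
\[ \gamma^+(u)=\gamma(u),\qquad\gamma^-(u)=-\gamma(-u),\qquad
K=\{u\mid\|mu-\textstyle\frac12\|\le0.01\}, \]
and let $I(u)$ be the closed interval between $\gamma^+(u)$ and
$\gamma^-(u)$. A pair $(u,y)\in\T\times\R$ is {\em exact} if
$|y-\gamma^+(u)|<1$ or $|y-\gamma^-(u)|<1$. It is {\em tolerable} if
$|y|<12G$ and, in case $u\in K$, also $\dist(y,I(u))<1$.
\end{defin}

Fix a profile and points $p_1,\ldots,p_n\in S^2$, $n\geq3$, no three on a
great circle. Let $L_{ij}$ be the great circle through $p_i$ and $p_j$.
Let $V_i$ be an oriented great circle through $p_i$ and through no other
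$p_j$. Denote by $Z$ the finite set of points lying on at least two of all
these circles. It contains the points $\pm p_i$.

\begin{prop}\label{prop:clusters}
Let $\N=-\N$ be an open neighborhood of $Z$, and let
$\delta:[0,\infty)\to(0,\infty)$ be any function. For all sufficiently
small closed caps $U_i$ centered at the $p_i$ there are a probability
measure $\mu$ and a signed measure $\nu$ on $\bigcup U_i$, vanishing on
great circles, with $\mu(U_i)=\frac1n$, $\nu(U_i)=0$ and the following
properties.
\begin{itemize}
\item[${\bf P}_1$] Each ray $l$ from a point $x\notin\N$ has a tolerable
pair $(u(l),g(l))$ such that the counterclockwise sector $\sigma$ from $l$
to $l'$ satisfies
\[ n\mu(\sigma)\equiv u(l')-u(l)\pmod 1,\qquad\nu(\sigma)=g(l')-g(l). \]
\item[${\bf P}_2$] Suppose that both sectors between two rays $l,l'$ from
$x\notin\N$ have $\mu$-mass greater than $\frac2n$, and that
$\|m(u(l)-u(l'))\|\le0.01$. Then at least one of the two rays has an exact
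pair.
\item[${\bf P}_3$] $\nu=\nu_1+\ldots+\nu_{s_0}$, where $s_0=n(m+2)$. Each
$\nu_s$ has total mass $0$ and satisfies $|\nu_s(H)|\le12G$ for all
hemispheres $H$. It is supported in a closed convex subset $B_s$ of one of
the caps, of diameter at most $\delta(t_s)$, where $t_s$ is the sum of the
total variations of $\nu_1,\ldots,\nu_s$.
\end{itemize}
\end{prop}

\begin{pf}
Call a great circle {\em flat for $i$} if its angle with $V_i$ is less
than $w$. Say that it is {\em attached} to $V_i$ if it is flat for $i$,
and to $L_{ij}$ if it meets $U_i$ and $U_j$. Take $w$, and then the caps,
so small that $\pm U_i\subset\N$ and:
\begin{itemize}
\item no great circle meets three caps, and a circle flat for $i$ meets no
cap other than $U_i$;
\item circles attached to different members of $\{V_i\}\cup\{L_{ij}\}$
intersect only in $\N$;
\item two rays from $x\notin\N$ which meet the same cap bound a sector
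meeting at most two caps.
\end{itemize}

\noindent{\em The conditions to be maintained.}
During the construction the measures have finitely many atoms and
otherwise vanish on great circles. A {\em cut} $H$ is a hemisphere
together with a decision, for each atom on $\partial H$, whether it
belongs to $H$. The cuts form a compact space, on which
\[ u_i=n\mu(H\cap U_i)\in[0,1],\qquad g_i=\nu(H\cap U_i) \]
are continuous. If $\partial H$ meets $U_i$ and is not flat for $i$, it
crosses $V_i$ near $p_i$. We then put $e_i=g_i-\gamma^+(u_i)$ if $V_i$
leaves $H$ there, and $e_i=g_i-\gamma^-(u_i)$ if it enters $H$. We shall
ensure the following for all cuts.
\begin{itemize}
\item[${\bf C}_1$] $|g_i|<6G$, and $\dist(g_i,I(u_i))<1$ if $u_i\in K$.
\item[${\bf C}_2$] If $\partial H$ meets $U_i$, is not flat for $i$ and
meets the interior of no other cap, then $|e_i|<1$.
\item[${\bf C}_3$] If $\partial H$ meets $U_i$ and $U_j$, $i<j$, then
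$|g_j|<5G$ and

(a) $\dist(g_i+g_j,I(u_i+u_j))<1$ if $u_i+u_j\in K$;

(b) $|e_i|<1$ if $\|mu_i\|\ge0.03$;

(c) $|e_i|<1$ and $|e_j|<1$ if $\|m(u_i+u_j)\|\le0.2$.
\end{itemize}
Each condition requires a strict inequality on a closed set of cuts. It is
convex in the numbers $g_i$, and it is unchanged when a cut is replaced by
its complement.

\medskip\noindent{\em The steps.}
In each step we take a {\em model}, a pair of measures $(\mu^*,\nu^*)$ on
the unit disc. We add to $\nu^*$ a correction $\xi$ as in
Lemma~\ref{lem:sundial}, shrink everything by a small factor $t$, and
place it at a point $q$ of a cap $U_r$, using the chart centered at $p_r$.
The change of $\nu$ in step $s$ is $\nu_s$. There are two rounds.

In the first round $q=p_r$ for $r=1,\ldots,n$ in turn, and the caps $U_j$
with $j>r$ are disregarded in ${\rm C}_1$--${\rm C}_3$. Take a circular
arc in the open unit disc whose oriented tangents make angles less than
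$w/2$ with $V_r$. Let $\pi$ be a continuous monotone map of $[0,1]$ onto
this arc which is constant on the intervals where $\|mu\|\le0.03$ and
strictly increasing elsewhere. The model is $\mu^*=\frac1n\pi_*(du)$,
$\nu^*=\pi_*(d\gamma)$. It has $m+1$ atoms. Each atom contributes $0.03$
or $0.06$ to $mu_r$. Its contribution to $g_r$ is proportional to this,
with the same factor for all atoms, and is at most $2G$ in absolute value.

In the second round $q$ runs through the $n(m+1)$ atoms. The atom is
removed, and the model consists of its $\mu$-mass and its $\nu$-mass
spread uniformly over the unit disc.

We always take $t$ so small that a non-flat great circle crosses the arc
of a cluster at most once and, if it passes through an atom, misses the
discs which have replaced other atoms of that cluster.

\medskip\noindent{\em The choice of $\xi$.}
First observe that the conditions hold for the cuts of the previous
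configuration, with the uncorrected model counted as a point at $q$. In
the second round this is the induction hypothesis. In the first round we
have $u_r\in\{0,1\}$ and $g_r=0$, and ${\rm C}_2$ from the previous step
gives
\begin{equation}\label{eqn:old}
|e_i|<1\quad\mbox{whenever $\partial H$ meets $U_r$ and $U_i$, $i<r$.}
\end{equation}
This implies the new instances of ${\rm C}_3$.

Let $H^*$ be a half-plane in the plane of the model. A {\em limit cut}
over $H^*$ consists of a cut of the model by $H^*$ and a cut of the rest
of the configuration by the parallel half-plane $H$ with $q\in\partial H$.
Call a number $y$ {\em allowed} for $H^*$ if ${\rm C}_1$--${\rm C}_3$ hold
for all limit cuts over $H^*$ after $y$ is added to $g_r$. By the
observation above, $0$ is allowed if $\partial H^*$ misses the open unit
disc.

\medskip\noindent{\bf Claim:} For every $H^*$ some number is allowed.

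\medskip
We may assume that $\partial H^*$ meets the open unit disc. The limit cuts
over $H^*$ differ only in the decisions about at most two atoms. These
change $mu_r$ by a multiple of $0.03$ of size at most $0.12$, whereas
$K$ restricts $mu_r$ to an arc of length $0.02$. So all limit cuts with
$u_r\in K$ have the same $u_r$, and hence the same $g_r$. Likewise all
limit cuts with $u_i+u_j\in K$ have the same $u_i+u_j$ and the same
$g_i+g_j$.

If $\partial H$ is flat for $r$, only ${\rm C}_1$ is relevant. Pick a
limit cut, with $u_r\in K$ if possible, and choose $y$ so that
$g_r=\gamma(u_r)$ for this cut. Then $|g_r|\le5G$ for all the others, and
$y$ is allowed.

Let $\partial H$ be non-flat. Then a single number $y_0$ gives $e_r=0$ in
all limit cuts. In the first round $y_0=0$. In the second round no other
atom of the cluster lies on $\partial H$, and moreover $\|mu_r\|<0.03$.

If $\partial H$ meets a second cap, the inequalities which concern only
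the $g$ or the $e$ of that cap hold for every $y$. In the first round this
follows from (\ref{eqn:old}). In the second round only (c) needs comment.
If $\|m(u_i+u_j)\|\le0.2$ with a part of the atom $q$ included, the same
is true with all of it or with none of it, and the induction hypothesis
applies.

Consequently $y_0$ is allowed, except possibly when $\partial H$ meets the
interiors of two caps $U_i,U_j$, $i<j$, and $u_i+u_j\in K$ for some limit
cut. In this situation ${\rm C}_2$ and (c) require nothing. There are two
cases.

Suppose that $u_r\in K$ for some limit cut. Then we are in the first
round, $r=j$, and no atom of the model lies on $\partial H^*$. A limit cut
with $u_i+u_j\in K$ has $\|mu_i\|\le0.02$. The atoms of $U_i$ are still
present, so this forces $u_i\in\{0,1\}$, and $|g_i|<1$ by (\ref{eqn:old}).
Thus $y_0$ satisfies (a) and is allowed.

Otherwise choose $y$ so that $g_i+g_j=\gamma(u_i+u_j)$ for the limit cuts
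with $u_i+u_j\in K$. If $r=j$, these cuts have $|e_i|<1$, by
(\ref{eqn:old}) in the first round and by (b) in the second. So $|g_j|<3G$
for them, and $|g_j|<5G$ for all limit cuts. If $r=i$, we are in the
second round, (b) requires nothing, and $|g_i|<G+5G$. This proves the
Claim.

\medskip
The allowed numbers form an interval, being allowed is an open condition
on $(H^*,y)$, and passing to the opposite half-plane changes the sign of
$y$. Use a partition of unity and take the odd part. This gives a
continuous odd function $\Phi$ such that $\Phi(H^*)$ is always allowed,
and $\Phi(H^*)=0$ when $\partial H^*$ misses the disc of radius $2$. By
compactness all numbers within some fixed distance of $\Phi(H^*)$ are
allowed. Lemma~\ref{lem:sundial} gives $\xi$ such that $\xi(H^*)$ is
allowed for every $H^*$.

With this $\xi$, conditions ${\rm C}_1$--${\rm C}_3$ hold for all small
$t$. Otherwise take violating cuts with $t\to0$ and pass to a convergent
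subsequence. In the plane of the model, their boundaries either converge
or go to infinity. In the first case we obtain a violating limit cut with
$y=\xi(H^*)$. In the second we obtain a violating cut of the previous
configuration. Both are impossible.

\medskip\noindent{\em The choice of scales.}
Let $B_s$ be a disc of the chart which contains the shrunk unit disc and
the support of $\nu_s$ in its interior. The total variation of $\nu_s$
does not depend on $t$, so we can make the diameter of $B_s$ at most
$\delta(t_s)$. We keep $B_r$ in the interior of $U_r$ for $r\leq n$, and
we keep the second-round discs of this cluster inside $B_r$. Condition
${\rm C}_1$, before and after step $s$, gives $|\nu_s(H)|\le12G$. So
${\rm P}_3$ holds.

After step $i\le n$, a non-flat great circle carries at most one atom of
$U_i$. By compactness there is $d_i>0$ such that the $2d_i$-neighborhood
of such a circle contributes less than $0.07$ to $mu_i$. If the
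second-round discs are small enough, this remains true at the end for
$d_i$-neighborhoods. For $i<j\leq n$ we make $B_j$ so small that two great
circles which meet $B_j$ and share a point outside $\N$ are everywhere
within $d_i$ of each other.

\medskip\noindent{\em Verification of ${\rm P}_1$ and ${\rm P}_2$.}
For a ray $l$ from $x\notin\N$, let $u(l)$ and $g(l)$ be the sums of
$u_i(H_l)$ and $g_i(H_l)$ over the caps met by $l$. Then ${\rm P}_1$
follows from (\ref{eqn:outside}), ${\rm C}_1$ and (a).

Suppose that $l,l'$ are as in ${\rm P}_2$ and that neither pair is exact.
Each ray meets a cap, and they meet no common cap. By ${\rm C}_2$ their
great circles are attached to some $V_i$ or $L_{ij}$, and to the same one
because $x\notin\N$. So this is a circle $L_{ij}$, $i<j$, and we may
assume that $l$ meets only $U_i$ and $l'$ meets only $U_j$. Then
$|e_i(H_l)|\ge1$ and $|e_j(H_{l'})|\ge1$.

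By (b), $\|mu_i(H_l)\|<0.03$, and therefore $\|mu_j(H_{l'})\|<0.04$. By
(c), $u_j(H_l)\notin\{0,1\}$, so the great circle of $l$ meets $B_j$. So
does that of $l'$, since $e_j(H_{l'})\ne0$. The choice of $B_j$ now gives
$\|mu_i(H_{l'})\|<0.03+0.07$. Hence $\|m(u_i+u_j)\|<0.14$ for $H_{l'}$,
and (c) yields $|e_j(H_{l'})|<1$, a contradiction.
\end{pf}

Now we add the rings. Let $Z'$ contain one point of each antipodal pair in
$Z$, including all the $p_i$. For each $z\in Z'$ fix a chart containing
$z$ and a closed disc $D_z$ centered at $z$, with all the $\pm D_z$
disjoint. Fix also a path $A^z_\tau$ of even functions with $A^z_0=0$.

\begin{cor}\label{cor:assembly}
There is a neighborhood $\N\subset\bigcup\pm D_z$ of $Z$ with the
following property. For all sufficiently small caps there are $\mu,\nu$ as
in Proposition~\ref{prop:clusters} and a signed measure $\omega$ on
$\bigcup D_z$, with bounded density and total mass $0$, such that for
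every fan, up to an error of length less than $\frac12$:
\begin{itemize}
\item[{\rm(i)}] $h_\omega=0$ if neither center lies in any $D_z$;
\item[{\rm(ii)}] $h_\omega=\Delta A^z_\tau$ for some $\tau$, or
$h_\omega=t\,\Delta A^z_1$ for some $t\ge1$, if $x\in D_z\setminus\N$;
\item[{\rm(iii)}] $h_\omega=t\,\Delta A^z_1$ for some $t\ge|h_\nu|+1$, if
$x\in D_z\cap\N$.
\end{itemize}
\end{cor}

\begin{pf}
We use Lemma~\ref{lem:rings} with $\varepsilon=1/(2|Z'|+2s_0)$. Prolong
$A^z_\tau$ by the functions $tA^z_1$, $1\le t\le M=34Gs_0+1$. The lemma
gives a measure $\omega_z$ on $D_z$ and an inner disc $C_z$. Let $\N$ be
the interior of $\bigcup\pm C_z$.

For $z=p_i$ and $t\ge0$, apply the lemma also to the path
$\tau\mapsto2t\tau A^z_1$ and a disc with half the radius of $C_z$. Choose
$\delta(t)$ so small that, for every $i$, a subset of $C_{p_i}$ of
diameter at most $\delta(t)$ lies in the resulting inner disc when that
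disc is centered at one of its points. Apply
Proposition~\ref{prop:clusters}. Let $\omega_s$ be the measure just
described for $t=t_s$, translated so that it is centered at a point of
$B_s$. Its outer disc lies in $\N$ if the caps are small. Put
$\omega=\sum\omega_z+\sum\omega_s$. Then (i) and (ii) are clear.

In case (iii) let $s$ be the last index with $x\in B_s$, and read $t_s=0$
if there is none. Up to the error, $h_\omega=t\,\Delta A^z_1$ with
$t\ge M+2t_s$. The measures $\nu_1,\ldots,\nu_s$ contribute at most $2t_s$
to $|h_\nu|$. By (\ref{eqn:outside}) and ${\rm P}_3$, each later one
contributes at most $24\sqrt2\,G<34G$.
\end{pf}

\section{Test maps which avoid a half-line}\label{sec:safe}

Let $v=(v_1,v_2)$, where $0\le v_1\le v_2$ and $v_1+v_2=1$. Call
$h\in\R^2$ {\em safe} if its distance from the half-line
$\{-tv\mid t\ge0\}$ is at least $1$. Each of the following inequalities
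implies that $h$ is safe:
\begin{equation}\label{eqn:safe}
h_1\ge1,\qquad h_2\ge1,\qquad h_1+h_2\ge2,\qquad|v_2h_1-v_1h_2|\ge1 .
\end{equation}

\begin{lem}\label{lem:profile}
There are absolute constants $G_0\geq45$ and $\eta_0>0$, and numbers
$\eta(v)\in[\eta_0,0.0005]$, with the following property. Suppose that
$a,b\in\T$, that $m$ is even, and that
\[ m\|a\|\ge1,\qquad m(a,b)\equiv\eta v\pmod{\Z^2},\qquad
\textstyle\frac12\eta(v)\le|\eta|\le\eta(v). \]
Then there are a profile with frequency $m$ and bound $G\le G_0$, and a
number $\zeta\in(0,0.0001/m)$, such that $h=o\,(y_2-y_1,y_3-y_2)$ is safe
whenever
\begin{itemize}
\item the pairs $(u_i,y_i)$, $i=1,2,3$, are tolerable, and at least two
are exact;
\item $o=\pm1$, and $o\,(u_2-u_1,u_3-u_2)$ is within $\zeta$ of $(a,b)$ in
$\T^2$.
\end{itemize}
\end{lem}

\begin{pf}
The profile is the sum of a staircase $S$ and a sawtooth $\phi$.

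Choose $c_1,\ldots,c_4$ so that the nine numbers $0,\pm c_i$ differ
pairwise by at least $10$, and
\begin{equation}\label{eqn:generic}
|s_2-v_2s_1-v_1s_3|\ge10\quad\mbox{for }
s_1,s_2,s_3\in\{\pm c_1,\pm c_2,\pm c_3\},\ s_1\ne s_2 .
\end{equation}
None of these linear forms in the $c_i$ vanishes identically, so a large
multiple of a generic choice works. By compactness in $v$ we may assume
$|c_i|\le Y$, where $Y\ge10$ is an absolute constant.

Call the arcs on which $\|mu-\frac12\|\ge0.008$ {\em outer}, and those on
which $\|mu-\frac12\|\le0.004$ {\em inner}. Their midpoints are $j/m$,
where $j$ is respectively an integer or a half-integer modulo $m$. Let $p$
be the integer nearest to $ma$; then $p\not\equiv0\pmod m$. Join
$\{j,-j\}$ to $\{j+p,-j-p\}$ for every $j$. Each pair is joined to at most
two others. So the pairs with $j\ne0,\frac m2$ can be colored by $1,2,3$,
with distinct joined pairs colored differently. For a pair of color $i$
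put $S=c_i$ on one of its two arcs and $S=-c_i$ on the other. Put $S=0$
for $j=0$ and $S=c_4$ for $j=\frac m2$, and interpolate linearly between
the arcs. On inner arcs $S(u)=-S(-u)$. On arcs whose indices differ by
$p$ the values differ by at least $10$, even if $S(u)$ is replaced by
$-S(-u)$ on one or both.

Fix a smooth function $f$ on $\T$ with $f(-w)=-f(w)$ and $f(w)=w$ for
$|w|\le0.498$. For a number $\lambda\ge10Y$, specified below, put
\[ \phi(u)=\frac\lambda\eta f(mu),\qquad\gamma=S+\phi,\qquad
\eta(v)=\min\Bigl(0.0005,\frac1{2\lambda\max|f''|}\Bigr). \]
This is a profile with the bound $G=G(\lambda)=Y+2\lambda\max|f|/\eta(v)$,
and $G\geq\lambda$. Let $w_i=mu_i$. For small $\zeta$ the $w_i$ are within
$0.001$ of each other. By Taylor's formula, the contribution of $\phi$ to
$h$ is $\lambda f'(w_2)v$, with an error less than $1$ in each coordinate.

Suppose that $\|w_2-\frac12\|\le0.002$. Then all $u_i$ lie in inner arcs,
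so $|y_i-\gamma(u_i)|<1$ for all $i$. By (\ref{eqn:generic}),
$|v_2h_1-v_1h_2|\ge10-3$.

Otherwise $f'(w_2)=1$. We have $|y_i-\phi(u_i)|<Y+1$ if the $i$-th pair is
exact or if $u_i\in K$. If this applies to $i=2,3$, then
$h_2\ge\frac\lambda2-2Y-3\ge1$. If it applies to $i=1,3$, then
$h_1+h_2\ge\lambda-2Y-4\ge2$. In the remaining case the first two pairs
are exact and $u_3\notin K$. Then $u_1,u_2$ lie in outer arcs, and
\[ |h_1-\lambda v_1-s|\le3\ \mbox{ for some $s$ with }10\le|s|\le2Y,
\qquad|h_2|\le14G . \]
If $v_1\le1/(14G(10Y))$ we take $\lambda=10Y$. Then $|h_1|\ge6$ and
$|v_2h_1-v_1h_2|\ge3-1$. For larger $v_1$ we take
$\lambda=14(2Y+4)G(10Y)$, and then $h_1\ge1$. So one of the inequalities
(\ref{eqn:safe}) always holds. Both values of $\lambda$ are absolute
constants, which gives $G_0$ and $\eta_0$.
\end{pf}

Let $Q\geq 4/\eta_0$ be a large absolute integer constant, to be fixed in
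Proposition~\ref{prop:path}. For the rest of this section assume that
\begin{equation}\label{eqn:hyp}
\mbox{$\alpha$ is not a rational vector with a common denominator
$\le4Q^2$.}
\end{equation}
The points $4j(a,b)\in\T^2$, $0\le j\le Q^2$, are distinct. By the
pigeonhole principle there is a positive multiple $k$ of $4$ such that
$k\alpha$ is congruent modulo $\Z^3$ to a nonzero vector with sum $0$ and
with entries less than $2/Q$ in absolute value. By recurrence there are
arbitrarily large such $k$. We take $k\|\alpha_i\|\ge1$ for all $i$, and
$k\|2\alpha_i\|\ge2$ whenever $\alpha_i\ne\frac12$. After permuting the
coordinates of $\alpha$ we have
\[ k(a,b)\equiv\varepsilon v\pmod{\Z^2},\qquad0<|\varepsilon|\le2/Q, \]
with $v$ as above. If one coordinate of $\alpha$ is $\frac12$, it is $a$;
in this case $v=(0,1)$ and $b\neq\frac14$. A suitable multiple $m$ of $k$
satisfies the hypotheses of Lemma~\ref{lem:profile}.

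The rings produce only even functions, so we also need an even version of
the profile. Directions at $z\in S^2$ refer to the chart centered at $z$.

\begin{lem}\label{lem:even}
There are probability measures $\mu_0$, with smooth densities arbitrarily
close to a constant, with the following property. For each $z\in S^2$
there is a set $X$ of at most three pairs of opposite directions, and for
each open neighborhood of $X$ there is a continuous even function
$\Sigma$, $|\Sigma|\le G_0$, such that $\Delta\Sigma$ is safe for all
$\alpha$-partitions of $\mu_0$ with center $z$ and with $\theta_2$ outside
this neighborhood.
\end{lem}

\begin{pf}
If $a\ne\frac12$, let $\mu_0$ be uniform and $X=\emptyset$. Take
$\Sigma(\theta)=\tilde\gamma(2\theta)$, where $\tilde\gamma$ is the
profile given by Lemma~\ref{lem:profile} for $(2a,2b)$ and $m/2$.

Let $a=\frac12$. Add to the uniform density a small multiple of the odd
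polynomial whose hemispherical transform is $x_1^3+x_2^3+x_3^3$. This
cubic has no linear factor, so at most three great circles through $z$
bisect $\mu_0$. Let $X$ be the set of their directions.

Let $T_a,T_b:\T\to\T$ advance a direction at $z$ by $\mu_0$-mass $a$ and
$b$, and let $\iota(\theta)=\theta+\frac12$. The map $P=\iota T_a$ is
$C^1$-close to the identity, satisfies $\iota P=P^{-1}\iota$, and has $X$
as its set of fixed points. Outside the given neighborhood,
$\|P\theta-\theta\|\ge d_0$ for some small $d_0>0$. For even $\Sigma$ and
$\theta=\theta_2$ we have
\[ \Delta\Sigma=o\,\bigl(\Sigma(\theta)-\Sigma(P\theta),\
\Sigma(T_b^{o}\theta)-\Sigma(\theta)\bigr). \]

Choose a finite $\iota$-invariant set $J$ which divides $\T$ into arcs
shorter than $d_0$, with ratios of lengths less than $2$. The image of an
arc under $P^{\pm1}$ meets at most five arcs. So each pair of opposite
arcs is linked by $P^{\pm1}$ to at most ten other pairs. A coloring with
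eleven colors gives an even step function $S$, with values in
$\{0,2,\ldots,20\}$, such that $|S(\theta)-S(P\theta)|\ge2$ if
$\theta,P\theta\notin J$ and $\|P\theta-\theta\|\ge d_0$. Put
\[ J_0=J\cup PJ\cup P^{-1}J,\qquad
J_\pm=T_b^{\pm1}J_0\cup\iota T_b^{\pm1}J_0 . \]

We may assume that, for $|j|\le50$, the image under $P^j$ of any one of
$J_0,J_+,J_-$ misses the other two. Indeed, the points derived from one
pair $\{\vartheta,\iota\vartheta\}\subset J$ lie, modulo $\frac12$, near
$\vartheta$, $\vartheta+b$ and $\vartheta-b$ respectively. These three
places are distinct because $b\ne\frac14$, so no coincidence occurs if
$\mu_0$ is close enough to uniform. Coincidences between points derived
from different pairs disappear when the pairs are moved generically.

Let $\beta_\pm:\T\to[0,1]$ be continuous, even, equal to $1$ near $J_\pm$
and supported very close to $J_\pm$. The functions
\[ E_\pm(\theta)=\max_{|j|\le50}\,(25-|j|/2)\,\beta_\pm(P^j\theta) \]
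are even. They equal $25$ near $J_\pm$, vanish near $J_0\cup J_\mp$, and
satisfy $|E_\pm(P\theta)-E_\pm(\theta)|\le\frac12$. Make $S$ continuous by
linear interpolation in a much smaller $\iota$-invariant neighborhood of
$J$, and put $\Sigma=S+E_+-E_-$. If $\theta$ is near $J_0$, the second
coordinate of $\Delta\Sigma$ is at least $25-20$. Otherwise the first has
absolute value at least $2-1$. Since $v=(0,1)$, the vector is safe in both
cases.
\end{pf}

\begin{prop}\label{prop:path}
Let $B=34G_0$. If the absolute constant $Q$ is large enough, there are a
smooth probability measure $\mu_0$ and $d>0$ with the following property.
For every $z\in S^2$ there is a path $A_\tau$ of even functions, $A_0=0$,
such that for every fan with center $z$ whose first two $\mu_0$-masses are
within $d$ of $a$ and $b$:
\begin{itemize}
\item[${\bf E}_1$] for each $\tau$, either $|\Delta A_\tau|>B+1$, or
$\Delta A_\tau$ is at distance less than $\frac14$ from the half-line
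$\{tv\mid t\ge0\}$;
\item[${\bf E}_2$] $|\Delta A_1|>B+1$.
\end{itemize}
\end{prop}

\begin{pf}
It suffices to treat the $\alpha$-partitions of $\mu_0$ with a given
center $z$. The inequalities are strict, so the same path then serves for
nearby masses and nearby centers, and compactness gives $d$.

Put $L=8(B+2)G_0$. Fix a smooth function $F$ on $\T$ and $\rho>0$ such
that $F'\ge-1/(50L)$ everywhere and $F'(w)\ge1$ for $\|w\|\le\rho$. The
functions
\[ b_y(\theta)=\frac L\varepsilon F(k\theta-y) \]
are even. Take $Q$ large, depending only on $L$, $F$ and $\rho$. Then take
$\mu_0$ from Lemma~\ref{lem:even} close enough to uniform. For every
$\alpha$-partition of $\mu_0$, the numbers $k\theta_i$ are then within
$\rho/2$ of $w=k\theta_2$, and
\[ |\Delta b_y-LF'(w-y)v|<0.01\quad\mbox{for all }y. \]
So for a sum of at most five functions $b_y$, the vector $\Delta$ is
within $0.15$ of the half-line $\{tv\mid t\ge0\}$.

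The set $kX\subset\T$ has at most three points. Let $\Sigma$ correspond to
the neighborhood $\{\theta\mid\dist(k\theta,kX)<\rho\}$ of $X$. For
$0\le y\le1$ put
\begin{align*}
\chi_y(w)&=\min\bigl(1,\tfrac2\rho\dist(w,\T\setminus(0,y))\bigr),\\
\tilde A_y(\theta)&=b_0(\theta)+b_y(\theta)+\sum_{y'\in kX}b_{y'}(\theta)
+(B+2)\,\chi_y(k\theta)\,\Sigma(\theta).
\end{align*}
The path goes linearly from $0$ to $\tilde A_0$ and then follows
$\tilde A_y$. Since $\chi_0=0$, condition ${\rm E}_1$ holds on the first
part.

On the second part, suppose first that $w$ is within $\rho$ of $0$, of $y$
or of $kX$. Then
\[ |\Delta\tilde A_y|\ge L/\sqrt2-0.15-3(B+2)G_0>B+1 . \]
Otherwise $\chi_y(k\theta_i)$ has the same value, $0$ or $1$, for
$i=1,2,3$. If the value is $0$, the second alternative in ${\rm E}_1$
holds. If it is $1$, then $|\Delta\tilde A_y|\ge B+2-0.15$, because
$\Delta\Sigma$ is safe. For $y=1$ the value $0$ does not occur, which
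proves ${\rm E}_2$.
\end{pf}

\section{Partitions by $3$-fans on the sphere}

\begin{theo}\label{thm:main}
There is an absolute constant $N_0$ with the following property. If
$\alpha=(a,b,c)$ is not a rational vector with a common denominator at
most $N_0$, then there are two probability measures on $S^2$, with smooth
positive densities, which have no common $\alpha$-partition by a $3$-fan.
In particular, ${\cal A}_{2,3}$ is finite.
\end{theo}

\begin{pf}
Put $N_0=4Q^2$, so that (\ref{eqn:hyp}) holds. Take $v,m$ as in
Section~\ref{sec:safe}, the profile and $\zeta$ from
Lemma~\ref{lem:profile}, and $\mu_0,d$ from Proposition~\ref{prop:path}.

There are arbitrarily large $n$ for which $n(a,b)$ is within $\zeta$ of
$(a,b)$ in $\T^2$. Weak convergence of probability measures to $\mu_0$ is
uniform on sectors, since these form a compact family with $\mu_0$-null
boundaries. So we can choose such an $n$ with $\frac2n<\min(a,b,c)$, and
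points $p_1,\ldots,p_n$ in general position, with the following property.
If the caps $U_i$ are small, every probability measure giving mass
$\frac1n$ to each $U_i$ differs from $\mu_0$ by less than $d/2$ on all
sectors.

Choose the circles $V_i$. For $z\in Z'$ use the chart centered at $z$ and
the path $A^z_\tau$ from Proposition~\ref{prop:path}. Take $D_z$ so small
that translating a fan from $x\in D_z$ to $z$ changes its $\mu_0$-masses
by less than $d/2$. Corollary~\ref{cor:assembly} gives $\N$, $\mu$, $\nu$
and $\omega$. By these choices, ${\rm E}_1$ and ${\rm E}_2$ hold for every
$\alpha$-partition of $\mu$ with center in $D_z$.

Consider an $\alpha$-partition of $\mu$. If one of its centers lies in
some $D_z$, let $x$ be that center. We show that $h_\nu+h_\omega\ne0$.

Let $x\notin\N$. By ${\rm P}_1$ the pairs $(u(l_i),g(l_i))$ are tolerable,
and
\[ o\,\bigl(u(l_2)-u(l_1),\,u(l_3)-u(l_2)\bigr)\equiv n(a,b). \]
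So ${\rm P}_2$ applies to any two of the rays, and at least two of the
three pairs are exact. By Lemma~\ref{lem:profile} the vector $h_\nu$ is
safe. Also $|h_\nu|\le24\sqrt2\,G<B$. By Corollary~\ref{cor:assembly}(i)
and (ii), $h_\omega$ is either at distance less than $\frac34$ from
$\{tv\mid t\ge0\}$ or longer than $B$. In neither case can it equal
$-h_\nu$.

Let $x\in\N$. By Corollary~\ref{cor:assembly}(iii) and ${\rm E}_2$,
\[ |h_\omega|>(|h_\nu|+1)(B+1)-\textstyle\frac12>|h_\nu| . \]
Now apply Lemma~\ref{lem:reduction} to $\mu$ and $\nu+\omega$.
\end{pf}

The theorem also settles, for large denominators, the question about the
secondary obstruction in \cite[Section~7]{Ziv}.

\begin{cor}
If $\alpha\in\frac1n\Z^3$ has least common denominator greater than $N_0$,
then the equivariant map {\rm(\ref{eqn:map})} exists.
\end{cor}

\section{Partitions by $3$-fans in the plane}

The clusters in Theorem~\ref{thm:main} are spread over the whole sphere,
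and this is what allowed us to work with even functions. In the plane we
use instead two distant opposite arcs. Planar fans, including those with
center at infinity, are the traces of spherical fans in a fixed chart.

\begin{theo}\label{thm:plane}
For every sufficiently small $a>0$ there are two smooth, compactly
supported probability measures in $\R^2$ which have no common
$(a,a,1-2a)$-partition by a $3$-fan, even if centers at infinity are
allowed.
\end{theo}

\begin{pf}
Choose a smooth $\varphi\ge0$ on $\R$ with $\varphi(-t)=\varphi(t)$ and
$\sum_{j\in\Z}\varphi(t+j)=1$, supported within $0.3$ of $\pm\frac54$. Put
$\Psi(t)=-\frac12+\sum_{j\ge0}\varphi(t-j-\frac12)$. Then
$\Psi(-t)=-\Psi(t)$, and $\Psi(t)=\frac12$ for $t\ge2$. Since
$\varphi(t-\frac12)\varphi(t+\frac12)=0$,
\begin{equation}\label{eqn:psi}
\Psi(t)=\Psi(t-1)\quad\mbox{or}\quad\Psi(t)=\Psi(t+1)\qquad
\mbox{for every }t .
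\end{equation}

Let $\beta=0.001$. We use the profile
\[ \gamma(u)=10^4\bigl(u-\tfrac12-\Psi((u-\tfrac12)/\beta)\bigr),
\qquad0\le u\le1, \]
with $m=1$, $G=10^4$ and $\gamma^+=\gamma^-$. Consider three tolerable
pairs $(u_i,y_i)$, at least two of them exact, such that $o(u_2-u_1)$ and
$o(u_3-u_2)$ are within a small constant $\zeta$ of $\beta$. Then
$h=o\,(y_2-y_1,y_3-y_2)$ satisfies
\begin{equation}\label{eqn:seven}
\max(h_1,h_2)\ge7 .
\end{equation}
If all three pairs are exact, this follows from (\ref{eqn:psi}). Otherwise
one $u_i$ is outside $K$. Then $\gamma$ is affine with slope $10^4$ on a
short arc containing all three, and it suffices to compare the two exact
pairs.

Fix a large constant $W\equiv\beta\pmod1$. For small $a$ write
$W/a=n+M$, where $n$ is a large integer and $40W\le M\le40W+1$. Choose the
points $p_i$ and the lines $V_i$ generically in the plane, so that $Z'$
can be taken in the plane. Choose a short closed arc $J$ of directions,
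with midpoint $\theta_0$, containing no direction $\pm(p_i-z)$ with
$z\in Z'$, $z\neq p_i$. Let $O$ be the measure of mass $M$ spread
uniformly over the two arcs with directions $J$ and $J+\frac12$ of a very
large circle centered at the origin. Thus mass $W$ of $O$ corresponds to
the angle $\ell=2W|J|/M\le|J|/20$.

Define an even function $E$ as follows. On
$[\theta_0-\frac14,\theta_0+\frac14]$ take a continuous increasing
function which has slope $1/\ell$ on $J$, and constant slope and total
rise $1$ off $J$. Its whole rise $R$ is at most $22$. Subtract
$R\,\Psi((\theta-\theta_0)/\ell)$ and extend with period $\frac12$.

Let $\mu$ give mass $\frac1n$ to each cap, and put
$\hat\mu=(n\mu+O)/(n+M)$. In an $\alpha$-partition of $\hat\mu$, both
$\sigma_1$ and $\sigma_2$ have $(n\mu+O)$-mass $W$. Let the discs $D_z$
and the caps be small and the circle large. For an $\alpha$-partition with
center in $D_z$ there are two possibilities.
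\begin{itemize}
\item[(A)] The directions of $\sigma_1\cup\sigma_2$ stay at distance at
least $2\ell$ from $\theta_0$ and $\theta_0+\frac12$. Then both
coordinates of $\Delta E$ are positive. They are bounded below
independently of $\mu$, since a very thin sector meets at most three caps
and has small $O$-mass.
\item[(B)] Otherwise all these directions are within $5\ell$ of $\theta_0$
or of $\theta_0+\frac12$. The two sectors then meet no cap except possibly
one at $z$, so each has $O$-mass between $W-1$ and $W$. Their angles
differ from $\ell$ by at most $2\ell/W$. By (\ref{eqn:psi}), one
coordinate of $\Delta E$ is at least $\frac12$, provided $W$ was chosen
large in terms of $\Psi$.
\end{itemize}
Multiply $E$ by a constant so that in both cases some coordinate of
$\Delta E$ is at least $2$. Apply Corollary~\ref{cor:assembly} with
$A^z_\tau=\tau E$, and put
\[ \hat\nu=\nu-\frac nW\,\mu+\frac n{WM}\,O . \]
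This measure has total mass $0$. For an $\alpha$-partition of $\hat\mu$,
the middle term contributes at least $-1$ to each coordinate of
$h_{\hat\nu}$. We show that $h_{\hat\nu}+h_\omega$ always has a positive
coordinate.

Let $x\notin\N$. Then $|\nu(\sigma_i)|\le24G$. So, for large $n$,
$\hat\nu(\sigma_i)\ge6$ whenever $O(\sigma_i)\ge\zeta$, $i=1,2$. If both
sectors have $O$-mass less than $\zeta$, then ${\rm P}_1$, ${\rm P}_2$ and
(\ref{eqn:seven}) apply. Hence some coordinate of $h_{\hat\nu}$ is always
at least $6$, and in case (B) both are. Up to an error less than
$\frac12$, the vector $h_\omega$ is $0$ if the centers avoid the discs
$D_z$, and is a nonnegative multiple of $\Delta E$ if $x\in D_z$. By (A)
and (B), a positive coordinate remains.

Let $x\in D_z\cap\N$. In a coordinate in which $\Delta E$ is at least $2$,
the vector $h_{\hat\nu}+h_\omega$ is at least
$2(|h_\nu|+1)-\frac12-|h_\nu|-1>0$.

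Lemma~\ref{lem:reduction}, applied to $\hat\mu$ and $\hat\nu+\omega$,
completes the proof.
\end{pf}

By compactness the same measures also exclude all nearby triples, so the
planar statement fails on a nonempty open set of $\alpha$. Two questions
remain. Is the set of admissible triples finite in the plane as well? And
which triples of small denominator, besides those in (\ref{eqn:known}),
belong to ${\cal A}_{2,3}$? The constant $N_0$ given by our proof is far
too large to decide this.

\end{document}
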